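\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ga}{{\mathbb G}_{a}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}

\begin{document}
\title{Unirationality of a degenerating del Pezzo surface of degree $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a del Pezzo surface of degree $1$ is unirational if it
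degenerates, over a henselian local domain of characteristic $p\geq 7$,
to a surface with an $E_{8}$-singularity.
We deduce that, for $k$ algebraically closed of characteristic $p\geq 7$,
every del Pezzo surface of degree $1$ over $k((t))$ with normal reduction
is unirational.
\end{abstract}

\section{Introduction}

A question going back to Segre and Manin \cite{Ma} asks whether a del Pezzo
surface $S$ with a rational point over a field $K$ is unirational over $K$.
The answer is positive in the following cases.
\begin{itemize}
\item[(1)] The degree is at least $3$ (\cite{Ma}, \cite{Ko2}).
\item[(2)] The degree is $2$ and the point is general (\cite{STV}).
Special points are treated in \cite{Ga} and \cite{Ram} in characteristic
different from $2$.
\item[(3)] The degree is $1$, the characteristic is not $2$, and $S$ has a
conic bundle structure (\cite{KM}).
\end{itemize}
A surface of degree $1$ always has a rational point. When its Picard number
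is $1$, the question is open even over fields such as $k((t))$ with $k$
algebraically closed.

Unirational examples of degree $1$ and Picard number $1$ were found recently
by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}, and Massarenti
\cite{Mas} obtained related results for threefolds. Their surfaces arise as
Jacobians of genus one fibrations that acquire a section over $\bar{K}$.
Let $G$ be the absolute Galois group of $K$, acting on the lattice
$\Lambda=K_{S}^{\perp}$ of type $E_{8}$. Such fibrations are classified by
$H^{1}(G,\Lambda)$. Hence this method gives nothing when the group of
coinvariants $\Lambda_{G}$ vanishes, for then
$\Lambda^{G}=H^{1}(G,\Lambda)=0$.

In this paper we prove unirationality from a condition on the reduction of
$S$, with no hypothesis on the Galois action. Write $S$ as a sextic
\[
S_{a,b}:\quad y^{2}=x^{3}+a(s,u)\,x+b(s,u)\qquad\text{in }\PP(1,1,2,3),
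\]
where $a$ and $b$ are binary forms of degrees $4$ and $6$.

\begin{theorem}[Theorem \ref{henselian}]\label{main1}
Let $A$ be a henselian local domain of characteristic $p\geq 7$ with fraction
field $K$. Let $a,b$ have coefficients in $A$, and assume that $S_{a,b}$ is
smooth over $K$. Assume that, modulo the maximal ideal, $a$ is divisible by
$s^{4}$, and $b$ is divisible by $s^{5}$ but not by $s^{6}$. Then $S_{a,b}$
is unirational over $K$.
\end{theorem}

The congruences say that the special fiber has an $E_{8}$-singularity over
$s=0$. There is no restriction on the residue field or on the dimension of
$A$. Thus the theorem applies to an open set of surfaces over every local
field $\F_{q}((t))$ of characteristic $p\geq7$. It also applies to the
generic surface over the henselization of the space of all pairs $(a,b)$ at
the point $(0,s^{5}u)$.

When the residue field is algebraically closed and the special fiber is
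normal, Theorem \ref{main1} covers all the surfaces that the method of
\cite{CLOP} misses. This leads to our second result.

\begin{theorem}[Theorem \ref{strict}]\label{main2}
Let $A$ be an excellent henselian discrete valuation ring of characteristic
$p\geq 7$ with algebraically closed residue field $k$ and fraction field $K$,
for example $A=k[[t]]$. Let $a,b$ have coefficients in $A$. If $S_{a,b}$ is
smooth over $K$ and its reduction is normal, then $S_{a,b}$ is unirational
over $K$.
\end{theorem}

The reduction is normal if and only if $4a^{3}+27b^{2}$ is nonzero over $k$.
This holds whenever the total space is regular. So in characteristic
$p\geq7$, a smooth threefold fibered over a curve in such sextics, with smooth
generic fiber, is unirational \'etale locally on the curve (Corollary
\ref{etale}).

These results fall short of a full answer over $k((t))$. We do not treat
non-normal reduction or the characteristics $2,3,5$. In characteristic $0$
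we obtain only a reduction of the problem (Remark \ref{char0}).

The proof uses Halphen pencils of two kinds. A cuspidal anticanonical curve
in characteristic $p$ gives a family of pencils of index $p$ (cf.\ \cite{HL})
with a rational parameter, and we turn this family into a parametrization.
Zou \cite{Zo} uses an additive family of genus one fibrations for a similar
purpose on supersingular $K3$ surfaces. Producing rational curves by
fiberwise multiplication is a standard device (cf.\ \cite{BT}). The surfaces
in Theorem \ref{main1} have in general no cuspidal anticanonical curve. The
main step is to dominate them by surfaces that have one, through a chain of
two or three pencils of index $2$. We construct the chain explicitly on the
singular special fiber and show that it lifts.

Section 2 collects facts on rational surfaces. In Sect.~3.1 we study the
pencils of index $p$. In Sect.~3.2 and 3.3 we study the pencils of index $2$
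and their deformations at an $E_{8}$-singularity. Theorem \ref{main1} is
proved in Section 4, and Theorem \ref{main2} in Section 5.

\begin{notation*}
The integer $6$ is invertible in all rings. Del Pezzo surfaces are smooth.
Unirational parametrizations are not required to be separable. We denote by
$\U\simeq\A^{12}$ the space of pairs $(a,b)$, and set
$\Delta=4a^{3}+27b^{2}$. Binary forms are often written as polynomials by
setting $u=1$. The \emph{fiber at infinity} of $S_{a,b}$ is the curve $u=0$.
The degree of a curve $Z$ on a del Pezzo surface $S$ is $-K_{S}\cdot Z$.
\end{notation*}

\section{Preliminaries}

\subsection{Rational surfaces}

We shall use the following known results.

\begin{prop}\label{known}
Let $X$ be a smooth projective geometrically rational surface over a field $K$.

{\rm (1) (\cite{Is})} There is a birational morphism from $X$ to either a del
Pezzo surface of Picard number $1$ or a conic bundle over a curve of genus $0$.

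{\rm (2) (\cite[IV.6.8]{Ko1})} If $K$ is a $C_{1}$-field, then
$X(K)\ne\emptyset$.

{\rm (3) (\cite{Po})} If $K$ is the fraction field of a henselian local domain
that is not a field, and $X(K)\neq\emptyset$, then $X(K)$ is Zariski dense.

{\rm (4) (\cite{STV})} If $X$ is a del Pezzo surface of degree at least $2$
and $X(K)$ is Zariski dense, then $X$ is unirational.
\end{prop}

In (4), higher degrees reduce to degree $2$ by blowing up general rational
points. We also need Lang's theorem \cite{La1} that the fraction field of an
excellent henselian discrete valuation ring with algebraically closed residue
field is $C_{1}$.

Let $C$ be a torsor under an elliptic curve $E$ whose class is killed by
$n\geq1$. There is a morphism $\nu:C\to E$ with $\nu(x+e)=\nu(x)+ne$. For
$r\geq 1$ define
\begin{equation}\label{mu}
\mu_{r}:C\to C,\qquad \mu_{r}(x)=x+r\nu(x).
\end{equation}
Then $\mu_{r}$ has degree $(1+rn)^{2}$, and
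$\nu\circ\mu_{r}=[1+rn]\circ\nu$.

\subsection{Del Pezzo surfaces of degree $1$}

The del Pezzo surfaces of degree $1$ over $K$ are exactly the smooth surfaces
$S=S_{a,b}$. Blowing up the base point $O$ of $|-K_{S}|$ gives a rational
elliptic surface $\widetilde{S}\to\PP^{1}$ with singular fibers of types
${\rm I}_{1}$ and ${\rm II}$. Let $\E$ be its generic fiber, an elliptic curve
over $K(s)$. Multiplication by $m$ on $\E$ defines a rational self-map $[m]$
of $S$. We identify $\Lambda$ with the Mordell--Weil lattice
\[
\Lambda=\E(K^{\rm sep}(s))=\E(\bar{K}(s)),
\]
which is unimodular of type $E_{8}$ (\cite{Sh}).

\begin{lemma}\label{growth}
Let $\Omega\supset\bar{K}$ be an algebraically closed field, and let
$R\subset S_{\Omega}$ be an irreducible rational curve that is not defined
over $\bar{K}$. Then the degree of the curve $[m]R$ tends to infinity with $m$.
\end{lemma}

\begin{proof}
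The singular fibers and the torsion multisections of $\widetilde{S}$ are
defined over $\bar{K}$. So the rational function field $L=\Omega(R)$ is an
extension of $\Omega(s)$ of some finite degree $d$, and $R$ defines a
non-torsion point $P\in\E(L)$.

We claim that $\E_{L}$ has a place of bad reduction. This is clear if the
$j$-invariant is non-constant. Otherwise all singular fibers of
$\widetilde{S}$ are of type ${\rm II}$, so $a=0$ and $b$ has six distinct
zeros. Everywhere good reduction would make all valuations of $b(s,1)\in L$
divisible by $6$, so that $b(s,1)$ would be a square in $L$. Then a rational
curve would dominate the curve $v^{2}=b(s,1)$ of genus $2$, which is absurd.

Hence the $L/\Omega$-trace of $\E_{L}$ is zero, and $P$ has positive canonical
height (\cite[Ch.~6]{La2}). Thus the degree of the function $x(mP)\in L$ tends
to infinity. The coordinate $x/u^{2}$ is a ratio of two sections of $-2K_{S}$,
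and $R\dashrightarrow[m]R$ has degree at most $d$. Therefore
$\deg x(mP)\leq 2d\deg([m]R)$.
\end{proof}

\section{Halphen pencils}

\subsection{Pencils of index $p$}

Call a del Pezzo surface $S_{a,b}$ over $K$ \emph{cuspidal} if $a$ and $b$
have a common zero in $\PP^{1}(K)$. In this subsection $K$ has characteristic
$p\geq5$ and $S$ is cuspidal. Let $D\in|-K_{S}|$ be the corresponding curve
$y^{2}=x^{3}$. Its smooth locus is the group $\Ga$ with origin $O$.

\begin{lemma}\label{family}
There is a dominant rational map $\Psi:S\times\A^{1}\dashrightarrow S$ over
$K$ such that $({\rm pr}_{1},\Psi):S\times\A^{1}\dashrightarrow S\times S$ is
generically finite onto its image.
\end{lemma}

\begin{proof}
Let $\lambda$ be the generic point of $\Ga\subset D$, and let $X$ be the
blow-up of $S_{K(\lambda)}$ at $\lambda$. Denote the strict transform of $D$
again by $D$. It is anticanonical, and its normal bundle
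$N\simeq\mathcal{O}_{D}(O-\lambda)$ has order $p$. Consider the exact sequences
\[
0\to\mathcal{O}_{X}((i-1)D)\to\mathcal{O}_{X}(iD)\to N^{i}\to0 .
\]
We have $H^{1}(\mathcal{O}_{X})=0$, and $N^{i}$ has no cohomology for
$0<|i|<p$. So $h^{0}(pD)=2$, and some section of $\mathcal{O}_{X}(pD)$ vanishes
nowhere on $D$. Hence $|pD|$ defines a morphism $\pi_{\lambda}:X\to\PP^{1}$.

Filtering $\mathcal{O}_{pD}$ by the sheaves $N^{-i}$ gives
$h^{0}(\mathcal{O}_{pD})=1$, so $\pi_{\lambda*}\mathcal{O}_{X}=\mathcal{O}$.
The generic fiber is therefore geometrically integral, and it has arithmetic
genus $1$ by adjunction. It is smooth because $p\geq5$
(\cite[Ch.~7]{Ba}). The exceptional curve has degree $p$ on this fiber. Thus
(\ref{mu}), with $n=p$ and $r=1$, gives a rational self-map $\psi_{\lambda}$
of $S_{K(\lambda)}$ of degree $(p+1)^{2}$ with
$\pi_{\lambda}\circ\psi_{\lambda}=\pi_{\lambda}$. Set
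$\Psi(z,\lambda)=\psi_{\lambda}(z)$.

Suppose that $({\rm pr}_{1},\Psi)$ is not generically finite. Since $K(S)$ is
algebraically closed in $K(S)(\lambda)$, the map $\psi_{\lambda}$ then comes
from a rational self-map $\psi$ of $S$ over $K$. Take two independent generic
points $\lambda,\lambda'$ of $\Ga$. Then $\psi$ preserves both
$\pi_{\lambda}$ and $\pi_{\lambda'}$. These pencils on $S$ have irreducible
general members and different base points, so
$(\pi_{\lambda},\pi_{\lambda'})$ is generically finite. This forces
$\deg\psi=1$, a contradiction.
\end{proof}

\begin{prop}\label{cusp}
If $S(K)$ is Zariski dense, then $S$ is unirational.
\end{prop}

\begin{proof}
Choose a dense open set $U\subset S\times\A^{1}$ on which $\Psi$ is a flat
morphism and $({\rm pr}_{1},\Psi)$ is quasi-finite. Let $\Omega$ be an
algebraic closure of $K(S)$.

We claim that $\Psi$ restricts to a dominant rational map
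$Z\times\A^{1}\dashrightarrow S_{\Omega}$ for every irreducible curve
$Z\subset S_{\Omega}$ of sufficiently large degree. For all but finitely many
$Z$, the surface $Z\times\A^{1}$ meets $U$. If it meets $U$ and does not
dominate $S_{\Omega}$, then it contains an irreducible component $\Gamma$ of a
fiber of $\Psi|_{U}$. By quasi-finiteness, the curve $\Gamma$ is not
contracted by ${\rm pr}_{1}$, so it dominates $Z$. The fibers of $\Psi|_{U}$
form a bounded family. Hence $\deg Z$ is bounded, which proves the claim.

Let $z\in S(\Omega)$ be the generic point, and let $R$ be the closure of
$\Psi(\{z\}\times\A^{1})$. It is a rational curve, and it is not defined over
$\bar{K}$ because $\Psi$ is dominant. By Lemma \ref{growth}, the claim applies
to $Z=[m]R$ for some $m$. This means that the rational map
\[
S\times\A^{2}\dashrightarrow S\times S,\qquad
(z,\lambda,\lambda')\mapsto
\Bigl(z,\ \Psi\bigl([m]\Psi(z,\lambda),\lambda'\bigr)\Bigr)
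\]
is dominant. So it is a quasi-finite morphism on a dense open set. Choose
$z_{0}\in S(K)$ such that $\{z_{0}\}\times\A^{2}$ meets this open set. The
restriction to $\{z_{0}\}\times\A^{2}$ is the required parametrization.
\end{proof}

\subsection{Pencils of index $2$}

Let $\V\simeq\A^{13}$ be the space of polynomials
\[
Q(s,w)=w^{3}+c_{2}(s)w^{2}+c_{1}(s)w+c_{0}(s),\qquad
\deg c_{2}\leq2,\quad\deg c_{1},\deg c_{0}\leq4 .
\]
The surface $y^{2}=Q(s,w)$ is fibered in cubics over the $s$-line and in
quartics over the $w$-line. Accordingly we define two morphisms
$W,J:\V\to\U$.

The first one is $W(Q)=(a,b)$, where $Q=x^{3}+a(s)x+b(s)$ with
$x=w+c_{2}(s)/3$. For the second, write $Q=\sum_{i=0}^{4}q_{i}(w)s^{i}$ and
set $J(Q)=(a,b)$ with
\begin{equation}\label{inv}
\begin{split}
a&=q_{1}q_{3}-4q_{0}q_{4}-\tfrac13q_{2}^{2},\\
b&=q_{0}q_{3}^{2}+q_{1}^{2}q_{4}-\tfrac83q_{0}q_{2}q_{4}
-\tfrac13q_{1}q_{2}q_{3}+\tfrac2{27}q_{2}^{3}.
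\end{split}
\end{equation}
The degrees of $q_{0},\dots,q_{4}$ are at most $3,2,2,1,1$. So $a$ and $b$ are
polynomials in $w$ of degrees at most $4$ and $6$, and we regard $(a,b)$ as a
point of $\U$ by renaming the variable.

Up to constant factors, the expressions (\ref{inv}) are the two classical
invariants of a binary quartic. They are unchanged by translations of $s$, and
the substitution $s\mapsto\tau s$ multiplies them by $\tau^{4}$ and $\tau^{6}$.
If $4a^{3}+27b^{2}\ne0$, the genus one curve $y^{2}=\sum q_{i}s^{i}$ has a map
of degree $4$ onto its Jacobian $y^{2}=x^{3}+ax+b$, defined over the field of
the coefficients (\cite{We}).

\begin{lemma}\label{step}
Let $K$ be a field and $Q\in\V(K)$. Assume that the surface $S_{J(Q)}$ and the
fiber at infinity of $S_{W(Q)}$ are smooth. Then $S_{W(Q)}$ is smooth, and it
dominates $S_{J(Q)}$ over $K$.
\end{lemma}

\begin{proof}
A singular point of $S_{W(Q)}$ would lie on the affine surface $y^{2}=Q$.
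After translating $s$ and $w$ over $\bar{K}$, we may assume that it is the
origin. Then $w^{2}$ divides $q_{0}$ and $w$ divides $q_{1}$. Replacing $x$ by
$x+q_{2}/3$ turns the equation of $S_{J(Q)}$ into
\[
y^{2}=x^{3}+q_{2}x^{2}+(q_{1}q_{3}-4q_{0}q_{4})x
+(q_{0}q_{3}^{2}+q_{1}^{2}q_{4}-4q_{0}q_{2}q_{4}).
\]
This surface is singular at $x=y=w=0$, contrary to the assumption. The
dominant map is the map of degree $4$ above, taken over $K(w)$.
\end{proof}

\subsection{Surfaces with an $E_{8}$-singularity}

In this subsection $k$ is a field of characteristic different from $2,3,5$.

\begin{definition}
A pair $(a,b)\in\U(k)$ is \emph{of type} $g\in k$ if
\[
a=gs^{4},\qquad b=s^{5}(\beta u+\gamma s)\quad\text{with }\beta\neq0 .
\]
Let $H$ be the group scheme of the substitutions
$(s,u)\mapsto(s,\beta u+\gamma s)$ with $\beta$ invertible.
\end{definition}

The group $H$ acts on $\U$ without changing the isomorphism class of
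$S_{a,b}$. It acts simply transitively on the pairs of a given type.

For $d,e\in k$, set
\[
Q_{d,e}=(s+w)^{3}+3es^{2}(s+w)^{2}+ds^{4}w\ \in\V(k).
\]
Completing the cube with $x=w+s+es^{2}$ gives
\begin{equation}\label{WQ}
W(Q_{d,e})=\bigl((d-3e^{2})s^{4},\ -ds^{5}+(2e^{3}-de)s^{6}\bigr).
\end{equation}
To compute $J(Q_{d,e})$, put $\xi=s+w$ and write
$Q_{d,e}=\sum r_{i}(w)\xi^{i}$. Then
\begin{equation}\label{ri}
\begin{gathered}
r_{0}=dw^{5},\qquad r_{1}=-4dw^{4},\qquad r_{2}=3ew^{2}+6dw^{3},\\
r_{3}=1-6ew-4dw^{2},\qquad r_{4}=3e+dw .
\end{gathered}
\end{equation}
By translation invariance we may use the $r_{i}$ in place of the $q_{i}$ in
(\ref{inv}). We obtain
\begin{equation}\label{JQ}
J(Q_{d,e})=\bigl(-(4d+3e^{2})w^{4},\ dw^{5}+(2e^{3}-8de)w^{6}\bigr).
\end{equation}

Let $\V^{\circ}\subset\V$ be the open subscheme where the morphism $J$ is
smooth and the fiber at infinity of $S_{W(Q)}$ is smooth.

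\begin{prop}\label{smooth}
If $d(4d-9e^{2})\neq0$, then $Q_{d,e}\in\V^{\circ}(k)$.
\end{prop}

\begin{proof}
The fiber at infinity is $y^{2}=w^{3}+3ew^{2}+dw$, which is smooth. It remains
to show that the differential $dJ$ at $Q_{d,e}$ is surjective.

First vary $d$, vary $e$, and rescale $s$. By (\ref{JQ}), the images of these
three tangent vectors lie in the span of $(w^{4},0)$, $(0,w^{5})$, $(0,w^{6})$.
Their coordinates are the rows of
\[
\begin{pmatrix}
-4&1&-8e\\
-6e&0&6e^{2}-8d\\
-16d-12e^{2}&6d&12e^{3}-48de
\end{pmatrix}.
\]
The determinant is $-16d(4d-9e^{2})\neq0$. So the image of $dJ$ contains this
span.

Now encode a tangent vector $(\delta a,\delta b)$ of $\U$ as the element
$\delta a\cdot\xi+\delta b$ of the ring $B=k[\xi,w]/(\xi^{2})$, graded by total
degree. By the first step, it suffices to prove surjectivity modulo terms of
degree at least $5$. Let $T_{i}\in B$ encode the partial derivative of
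(\ref{inv}) with respect to $r_{i}$. From (\ref{ri}) we find
\begin{align*}
T_{0}&=-4r_{4}\xi+r_{3}^{2}-\tfrac83r_{2}r_{4}&&\in 1+B_{\geq1},\\
T_{1}&=r_{3}\xi+2r_{1}r_{4}-\tfrac13r_{2}r_{3}&&\in \xi+B_{\geq2},\\
T_{2}&=-\tfrac23r_{2}\xi-\tfrac83r_{0}r_{4}-\tfrac13r_{1}r_{3}
+\tfrac29r_{2}^{2}&&\in B_{\geq3},\\
T_{3}&=r_{1}\xi+2r_{0}r_{3}-\tfrac13r_{1}r_{2}&&\in B_{\geq5},\\
T_{4}&=-4r_{0}\xi+r_{1}^{2}-\tfrac83r_{0}r_{2}&&\in B_{\geq6}.
\end{align*}
The map $dJ$ sends a tangent vector $P=\sum P_{i}(w)\xi^{i}$ to
$\sum P_{i}T_{i}$. Hence, if $P$ is homogeneous of degree $n$, then $dJ(P)$ is
congruent to the class of $P$ modulo $B_{\geq n+1}$.

The tangent space of $\V$ contains the monomials
\[
1;\qquad w,\ s;\qquad w^{2},\ sw;\qquad sw^{2},\ s^{2}w;\qquad
s^{2}w^{2},\ s^{3}w .
\]
In $B$ we have $s^{i}w^{n-i}=(-1)^{i}(w^{n}-i\xi w^{n-1})$ for $n\geq1$. Two
such elements with consecutive values of $i$ span $B_{n}$. So the listed
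monomials span $B_{0},\dots,B_{4}$, and the surjectivity follows.
\end{proof}

Call $(g,e)\in k^{2}$ \emph{admissible} if $(g+3e^{2})(4g+3e^{2})\neq0$, and
write $Q(g,e)=Q_{g+3e^{2},\,e}$. By Proposition \ref{smooth}, (\ref{WQ}) and
(\ref{JQ}), an admissible pair gives a point $Q=Q(g,e)\in\V^{\circ}(k)$ such
that
\begin{equation}\label{types}
W(Q)\text{ is of type }g,\qquad J(Q)\text{ is of type }-4g-15e^{2}.
\end{equation}

\begin{lemma}\label{chain}
For every $g\in k$ there exist $n\in\{2,3\}$ and elements
$g_{0},\dots,g_{n}$ and $e_{1},\dots,e_{n}$ of $k$ such that $g_{0}=0$,
$g_{n}=g$, each $(g_{i-1},e_{i})$ is admissible, and
$g_{i}=-4g_{i-1}-15e_{i}^{2}$.
\end{lemma}

\begin{proof}
For $n=2$ the conditions read
\[
(2e_{1}-e_{2})(2e_{1}+e_{2})=g/15,\qquad
e_{1}\neq0,\quad e_{2}^{2}\neq5e_{1}^{2},\quad e_{2}^{2}\neq20e_{1}^{2}.
\]
If $g=0$, take $(e_{1},e_{2})=(1,2)$. If $g\neq0$, the solutions of the
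equation are parametrized by $k^{\times}$. The inequalities exclude at most
$10$ of them. They exclude at most $2$ if $5$ is not a square, and none if
$-g/15$ is not a square. This settles the cases $\#k\geq13$ and $k=\F_{7}$.

There remains the case where $k=\F_{11}$ and $-g/15$ is a nonzero square. As
$-4$ is not a square in $\F_{11}$, the element $g_{2}=-g/4$ is reached in two
steps. Then take $e_{3}=0$.
\end{proof}

\section{The unirationality theorem}

\begin{prop}\label{domination}
Let $A$ be a henselian local domain with fraction field $K$, whose residue
field $k$ has characteristic different from $2,3,5$. Let $(a,b)\in\U(A)$.
Assume that $S_{a,b}$ is smooth over $K$ and that the reduction of $(a,b)$ is
of type $g$ for some $g\in k$. Then $S_{a,b}$ is dominated over $K$ by a
cuspidal del Pezzo surface of degree $1$.
\end{prop}

\begin{proof}
Choose $n$, $g_{i}$, $e_{i}$ as in Lemma \ref{chain}. Let $Z$ be the
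$A$-scheme of tuples
$(Q_{1},h_{1},\dots,Q_{n},h_{n})\in(\V^{\circ}\times H)^{n}$ satisfying
\[
h_{i}\cdot J(Q_{i})=W(Q_{i+1})\quad(i<n),\qquad h_{n}\cdot J(Q_{n})=(a,b).
\]
The morphism $\V^{\circ}\times H\to\U$, $(Q,h)\mapsto h\cdot J(Q)$, is smooth,
and $Z\to{\rm Spec}\,A$ is a composite of $n$ base changes of it. So $Z$ is
smooth over $A$.

Write $W(Q_{1})=(a',b')$. Let $Z'\subset Z\times\A^{1}$ be defined by
\[
b'(1,z)=0,\qquad \frac{\partial}{\partial z}b'(1,z)\neq0,
\]
where $z$ is the coordinate of $\A^{1}$. Then $Z'$ is \'etale over $Z$.
Consider the regular function $\kappa=a'(1,z)$ on $Z'$.

We construct a curve in the special fiber of $Z'$. For $i\geq2$ put
$Q_{i}=Q(g_{i-1},e_{i})$. For a variable $e$, put
\[
g(e)=-\frac{g_{1}+15e^{2}}{4},\qquad Q_{1}=Q(g(e),e).
\]
Since $g(e_{1})=0$, the pair $(g(e),e)$ is admissible on an open neighborhood
$T\subset\A^{1}_{k}$ of $e_{1}$. By (\ref{types}), each $J(Q_{i})$ is of type
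$g_{i}$. So the equations of $Z$ determine $h_{1},\dots,h_{n}$ as morphisms
$T\to H$. By (\ref{WQ}), $b'(1,z)$ is linear in $z$ with leading coefficient
invertible on $T$. Its root completes these data to a morphism $T\to Z'_{k}$.

The pullback of $\kappa$ to $T$ is $g(e)$. It vanishes at $e_{1}$ with
derivative $-15e_{1}/2$, which is nonzero because $(0,e_{1})$ is admissible.
Hence the subscheme $\{\kappa=0\}\subset Z'$ is smooth over $A$ at a
$k$-rational point. As $A$ is henselian, it has an $A$-point.

Regard this point over $K$. Applying Lemma \ref{step} to
$Q_{n},Q_{n-1},\dots,Q_{1}$ in turn, we obtain smooth surfaces and dominant
rational maps
\[
S_{W(Q_{1})}\dashrightarrow S_{W(Q_{2})}\dashrightarrow\cdots
\dashrightarrow S_{W(Q_{n})}\dashrightarrow S_{a,b}.
\]
The first surface is cuspidal, since $a'(1,z)=b'(1,z)=0$.
\end{proof}

\begin{theorem}\label{henselian}
Let $A$ be a henselian local domain of characteristic $p\geq7$ with fraction
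field $K$ and residue field $k$. Let $(a,b)\in\U(A)$ have reduction of type
$g$ for some $g\in k$. If $S_{a,b}$ is smooth over $K$, then it is unirational
over $K$.
\end{theorem}

\begin{proof}
The special fiber is singular, so $A$ is not a field. Let $S'$ be the cuspidal
surface given by Proposition \ref{domination}. It has the rational point $O$,
so $S'(K)$ is dense by Proposition \ref{known}\,(3). By Proposition \ref{cusp}
the surface $S'$ is unirational, and hence so is $S_{a,b}$.
\end{proof}

\begin{example}
Let $k$ be any field of characteristic $p\geq7$ and $K=k((t))$. Consider
\[
S:\quad y^{2}=x^{3}+s^{4}x+s^{5}u+tu^{6}.
\]
Over $\bar{k}((t^{1/30}))$, rescaling $s,x,y$ by $t^{1/5},t^{1/3},t^{1/2}$
gives a model with the smooth reduction $y^{2}=x^{3}+s^{5}u+u^{6}$. So $S$ is
smooth, and it is unirational by Theorem \ref{henselian}. It is not cuspidal.

The inertia group $\mu_{30}$ acts on this reduction, and its image contains
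the automorphisms $y\mapsto-y$ and $x\mapsto\zeta_{3}x$. They act on $\Lambda$
as $-1$ and as an element $\omega$ with $1+\omega+\omega^{2}=0$. Hence
$\Lambda_{G}$ is killed by both $2$ and $3$, so $\Lambda_{G}=0$. Thus $S$ has
Picard number $1$ and $H^{1}(G,\Lambda)=0$, and neither \cite{KM} nor the
construction of \cite{CLOP} applies to it.
\end{example}

\section{Del Pezzo surfaces over a strictly henselian field}

Throughout this section $A$ is an excellent henselian discrete valuation ring
with uniformizer $t$ and fraction field $K$. Its residue field $k$ is
algebraically closed of characteristic different from $2,3,5$. Let $S$ be a
del Pezzo surface of degree $1$ over $K$. We distinguish two cases according
to $\Lambda_{G}$. The first is handled by the Jacobian construction of
\cite{CLOP} (see also \cite{Mas}), and we include the argument in the form we
need.

\begin{prop}\label{jacobian}
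If $\Lambda_{G}\neq0$, then $S$ is unirational.
\end{prop}

\begin{proof}
Since $\Lambda$ is self-dual, $(\Lambda/\ell\Lambda)^{G}\neq0$ for some prime
$\ell$. Hence $\Lambda^{G}\neq0$ or $H^{1}(G,\Lambda)\neq0$.

If $\Lambda^{G}\neq0$, then $S$ has Picard number at least $2$. Put
$X=\widetilde{S}$, and let $X_{0}$ be a contraction of $S$ as in Proposition
\ref{known}\,(1).

Otherwise, let $\Lambda$ act on $\widetilde{S}_{K^{\rm sep}}$ by translations,
and let $X\to\PP^{1}$ be the twist of $\widetilde{S}$ by a nonzero class in
$H^{1}(G,\Lambda)$. The inflation map $H^{1}(G,\Lambda)\to H^{1}(K(s),\E)$ is
injective, so $X\to\PP^{1}$ has no section. Let $X_{0}$ be a contraction of
$X$ as in Proposition \ref{known}\,(1). We have $K_{X}^{2}=0$, and every
$(-1)$-curve of $X_{\bar{K}}$ is a section. So $K_{X_{0}}^{2}\neq1$.

In both cases $X_{0}$ is a del Pezzo surface of degree at least $2$ or a conic
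bundle. The generic fiber of $X\to\PP^{1}$ is a torsor under $\E$, killed by
some $n\geq1$. Let $\nu:X\dashrightarrow S$ and $\mu_{r}:X\dashrightarrow X$ be
the dominant maps of Sect.~2.1. It suffices to show that $X$ is unirational.
If $X_{0}$ is a del Pezzo surface of degree at least $2$, this follows from
Proposition \ref{known}\,(2)--(4).

Suppose that $X_{0}$ is a conic bundle. Since $K$ is $C_{1}$, its base and its
smooth fibers over $K$-points are isomorphic to $\PP^{1}_{K}$. Let
$\rho:X\to\PP^{1}$ be the induced morphism and $R$ its geometric generic fiber.
By Lemma \ref{growth}, the curves $\nu(\mu_{r}(R))=[1+rn]\nu(R)$ have unbounded
degree. The components of the fibers of $\rho$ form a bounded family, so for
some $r$ the map $\rho\circ\mu_{r}$ is non-constant on $R$. It is then
non-constant on the fiber of $\rho$ over a general $K$-point. This gives a
morphism $\PP^{1}_{K}\to X$ that dominates the base of $\rho$. The pullback of
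the conic bundle to this $\PP^{1}_{K}$ has a section. It is thus a rational
surface dominating $X$.
\end{proof}

\begin{prop}\label{model}
Assume that $S=S_{a,b}$ with $(a,b)\in\U(A)$ and $\Delta\not\equiv0\pmod t$.
If $\Lambda_{G}=0$, then $S$ is isomorphic over $K$ to a surface $S_{a',b'}$
where $(a',b')\in\U(A)$ has reduction of type $g$ for some $g\in k$.
\end{prop}

\begin{proof}
After a substitution in ${\rm GL}_{2}(A)$, we may assume that the coefficient
of $s^{12}$ in $\Delta$ is a unit and that of $s^{11}u$ is zero. The fiber at
infinity $E$ then has good reduction $\bar{E}$. Evaluation at infinity and
reduction give a homomorphism
\begin{equation}\label{spec}
\Lambda\to E(K^{\rm sep})\to\bar{E}(k).
\end{equation}
It is $G$-invariant because $G$ acts trivially on $k$. Hence it is zero.

Write $a=\sum a_{i}s^{4-i}u^{i}$ and $b=\sum b_{i}s^{6-i}u^{i}$. As $S$ is
smooth, the coefficients with $i\geq1$ are not all zero. Choose
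$\beta\in\bar{K}^{\times}$ with
\begin{equation}\label{beta}
\max_{i\geq1}\ \max\bigl(|\beta^{i}a_{i}|,\,|\beta^{i}b_{i}|\bigr)=1,
\end{equation}
where $a_{5}=a_{6}=0$. The substitution $u\mapsto\beta u$ does not change $E$.
It gives a pair $(a',b')$ over the valuation ring $A'$ of $K(\beta)$. Its
reduction $(\bar{a},\bar{b})$ has nonzero discriminant, with a smooth fiber at
infinity.

The equation $y^{2}=x^{3}+\bar{a}x+\bar{b}$ is minimal at every point of
$\PP^{1}_{k}$. Otherwise $\bar{a}$ and $\bar{b}$ would be multiples of
$(s-cu)^{4}$ and $(s-cu)^{6}$ for some $c\in k$. The vanishing of the
coefficient of $s^{11}u$ in the discriminant would give $c=0$, contradicting
(\ref{beta}). So this equation defines a rational elliptic surface $Y$ over
$k$. Let $O$ be its zero section and $F$ a fiber.

We claim that the Mordell--Weil group of $Y$ is zero. It is a quotient of the
lattice $\langle O,F\rangle^{\perp}$ of type $E_{8}$ (\cite{Sh}). If it is
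nonzero, some root $r$ maps to a section $P\neq O$. By Riemann--Roch,
$O+F+r$ is linearly equivalent to the sum of $P$ and an effective vertical
divisor. Since $(O+F+r)\cdot O=0$, we get $P\cdot O=0$. Thus $P$ is given by
forms $x(s,u)$ and $y(s,u)$ of degrees $2$ and $3$.

The pairs of such forms satisfying $y^{2}=x^{3}+a'x+b'$ make up a subscheme
$\mathcal{L}\subset\A^{7}_{A'}$ defined by seven equations. Its special fiber
is finite, because $Y$ has only finitely many sections disjoint from $O$. Its
local ring at $P$ has dimension at least $1$, and it is finite over the
henselian ring $A'$. So $P$ lifts to a point of $\mathcal{L}(\bar{K})$ with
integral coordinates. This is an element of $\Lambda$ whose value on $E$ is an
affine point with integral coordinates. Its image under (\ref{spec}) is
nonzero, a contradiction. The claim follows.

Hence the components of the fibers of $Y$ that miss $O$ span the whole lattice
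$E_{8}$, and $Y$ has a fiber of type ${\rm II}^{*}$. It lies over a point
$s=cu$. Therefore
\[
\bar{a}=g(s-cu)^{4},\qquad\bar{b}=(s-cu)^{5}\,l(s,u),
\]
where the linear form $l$ is not a multiple of $s-cu$.

It remains to descend to $K$. If $c=0$, then $|\beta b_{1}|=1$. If $c\neq0$,
then $\bar{b}(s,1)$ has a nonzero root of multiplicity $5$. Since
$0,1,\dots,6$ are distinct in $k$, a Vandermonde determinant shows that at
least six coefficients of $\bar{b}$ are nonzero. So
$|\beta^{i}b_{i}|=|\beta^{i+1}b_{i+1}|=1$ for some $i$. In both cases
$|\beta|\in|K^{\times}|$. Condition (\ref{beta}) involves only $|\beta|$, so we
may take $\beta\in K$ from the start. Finally, replace $s$ by $s+\tilde{c}u$
for a lift $\tilde{c}\in A$ of $c$.
\end{proof}

\begin{theorem}\label{strict}
Assume that $A$ has characteristic $p\geq7$. Let $(a,b)\in\U(A)$. If $S_{a,b}$
is smooth over $K$ and its reduction is normal, then $S_{a,b}$ is unirational
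over $K$.
\end{theorem}

\begin{proof}
If $\Delta\equiv0\pmod t$, then $(a,b)\equiv(-3q^{2},2q^{3})$ for a quadratic
form $q$, and the reduction is singular along the curve $x=q$, $y=0$. So
$\Delta\not\equiv0\pmod t$. If $\Lambda_{G}\neq0$, apply Proposition
\ref{jacobian}. If $\Lambda_{G}=0$, apply Proposition \ref{model} and Theorem
\ref{henselian}.
\end{proof}

\begin{corollary}\label{etale}
Let $C$ be a smooth curve over an algebraically closed field of characteristic
$p\geq7$. Let $\mathcal{X}\to C$ be given locally on $C$ by equations
$S_{a,b}$, with smooth generic fiber. Assume that all fibers are normal, or
that $\mathcal{X}$ is smooth. Then every closed point of $C$ has an \'etale
neighborhood $C'$ with a dominant rational map
$\PP^{2}\times C'\dashrightarrow\mathcal{X}\times_{C}C'$ over $C'$.
\end{corollary}

\begin{proof}
Let $A$ be the henselization of the local ring of the point. If the fiber is
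normal, Theorem \ref{strict} gives a parametrization over $K$, and it is
defined over the function field of some \'etale neighborhood.

Suppose that the fiber is not normal. Then its singular locus is infinite, so
$\Delta\equiv0\pmod t$. Take $q$ as in the last proof and lift it to $A$. The
reduction of the sextic form $(q^{3}+aq+b)/t$ has a zero. At the point of the
curve $x=q$, $y=t=0$ over this zero, the equation of $\mathcal{X}$ lies in the
square of the maximal ideal. So $\mathcal{X}$ is not smooth.
\end{proof}

\begin{remark}\label{char0}
Positive characteristic is used only in Sect.~3.1. Over $\C((t))$,
Propositions \ref{domination}, \ref{jacobian} and \ref{model} show that a del
Pezzo surface of degree $1$ with normal reduction is unirational or is
dominated by a cuspidal one. We do not know whether cuspidal surfaces over
$\C((t))$ are unirational.
\end{remark}

\end{document}
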